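# A short proof of the deviation bound for robust local Fréchet regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im and Kurisu (2026) proved that a median-of-means kernel estimator of a conditional Fréchet mean has sub-Gaussian deviations under a local second-moment condition, with no entropy assumption. We give a short, self-contained proof with explicit constants. Adding one observation to a block controls the noise and the random design together. The proof needs no theory of non-identically distributed means, no concentration inequality for the kernel weights and no random intermediate target. It also shows that the quadruple inequality, assumed in their second-order theorem, is unnecessary there.

## 1. The theorem

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$. Here $X\in\mathbb R^d$ has density $f$, and $Y$ takes values in a metric space $(\mathcal Y,\rho)$. Let $P_x$ be the conditional law of $Y$ given $X=x$, and put
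$$M(x,y)=\int\rho^2(z,y)\,P_x(dz).$$
Fix a point $x_\star$ with $f_\star:=f(x_\star)>0$, and let $U$ be the closed ball of radius $h_0$ about $x_\star$. The target is the conditional Fréchet mean $m$, the minimizer of $M(x_\star,\cdot)$. As in [IK], measurability of the random minimizers and distances below is assumed.

### Assumptions

The labels in brackets are those of [IK].

**(K)** The kernel $K$ is a bounded probability density supported in the closed unit ball. We write $\|K\|_\infty=\sup K$. [K1]

**(D)** $f\ge f_\star/2$ on $U$. [D1 and the choice of $h_0$]

**(M)** $M(x,m)\le\sigma^2$ for all $x\in U$, where $\sigma>0$. [M3]

Fix a bandwidth $h\in(0,h_0)$ and define
$$w(x)=\frac{K((x-x_\star)/h)}{\|K\|_\infty}\in[0,1],\qquad p=\mathbb E\,w(X)\ge\frac{h^df_\star}{2\|K\|_\infty}.\tag{1}$$
The lower bound on $p$ follows from (K) and (D).

**(V)** There is $\kappa>0$ with the following property. Let $\mu$ be a finitely supported probability measure on $\mathcal Y$, or the smoothed law $\mu(A)=\mathbb E[w(X)\mathbf 1_{Y\in A}]/p$. Then $F_\mu(y)=\int\rho^2(z,y)\,\mu(dz)$ has a minimizer $y_\mu$, and
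$$F_\mu(y)-F_\mu(y_\mu)\ge\kappa\,\rho^2(y,y_\mu)\qquad\text{for all }y\in\mathcal Y.$$
In particular the minimizer is unique. [Parts (i) and (iii) of M1 and M2]

Write $S_y(x)=M(x,y)-M(x,m)$ for $x\in U$. We assume one of two smoothness conditions.

**(S1)** $K$ is even and $f$ is $L_f$-Lipschitz on $U$. Whenever $\rho(y,m)\le\sigma/\sqrt\kappa$, the function $S_y$ is $C^2$ in the interior of $U$, and there
$$\|\nabla S_y(x_\star)\|\le L_S\,\rho(y,m),\qquad\|\nabla^2S_y(x)\|_{\rm op}\le L_S\,\rho(y,m).$$
[Implied by K2, D2 and S1]

**(S2)** For some $\beta\in(0,1]$, the 1-Wasserstein distance satisfies $W_1(P_x,P_{x_\star})\le L_W\|x-x_\star\|^\beta$ on $U$. In addition, all $z,z',y,y'\in\mathcal Y$ satisfy the quadruple inequality
$$|\rho^2(z,y)-\rho^2(z,y')-\rho^2(z',y)+\rho^2(z',y')|\le C_{\mathcal Y}\,\rho(z,z')\,\rho(y,y').\tag{Q}$$
[S2 and M4]

### The estimator

For $\delta\in(0,1/2]$, let $B$ be the least positive integer with
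$$\mathbb P\big(\mathrm{Bin}(B,11/16)\le B/2\big)\le\delta.$$
Split the sample deterministically into $B$ blocks whose sizes differ by at most one.

On block $j$, let $\hat m_j$ minimize $y\mapsto\sum_i w(X_i)\rho^2(Y_i,y)$. If all weights in the block vanish, use equal weights instead. Let $r_j$ be the least radius of a closed ball about $\hat m_j$ that contains more than half of $\hat m_1,\dots,\hat m_B$. The estimator $\hat m$ is an $\hat m_j$ with the smallest $r_j$.

> **Theorem.** Assume (K), (D), (M), (V), and either (S1) or (S2). If $nh^df_\star\ge128\|K\|_\infty\log(1/\delta)$, then with probability at least $1-\delta$,
> $$\rho(\hat m,m)\le \mathrm{bias}(h)+\frac{204\,\sigma}{\kappa}\sqrt{\frac{\|K\|_\infty\log(1/\delta)}{nh^df_\star}},$$
> where
> $$\mathrm{bias}(h)=\frac{L_S}{\kappa}\Big(\frac12+\frac{2L_f}{f_\star}\Big)h^2\ \text{ under (S1)},\qquad \mathrm{bias}(h)=\frac{C_{\mathcal Y}}{\kappa}L_Wh^\beta\ \text{ under (S2)}.$$

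Case (S1) contains the main theorem of [IK], their Theorem 3.2. Case (S2) contains its companion, their Theorem 3.4. The estimator, the number of blocks and the ranges of $h$ and $\delta$ are unchanged. Their constants may be taken to be $C'_{S,U}=C'_{W,U}=128\|K\|_\infty$ and
$$C_{S,U}=\frac1\kappa\max\Big\{L_S\Big(\frac12+\frac{2L_f}{f_\star}\Big),\,204\|K\|_\infty^{1/2}\Big\},\qquad C_{W,U}=\frac1\kappa\max\big\{C_{\mathcal Y},\,204\|K\|_\infty^{1/2}\big\}.$$

## 2. Previous work and what is new

**Known results.** Petersen and Müller [PM] analysed local Fréchet regression under entropy conditions. Escande [E] and Brunel and Serres [BS] used replace-one stability to obtain entropy-free bounds for empirical Fréchet means. Schötz [S] extended these bounds to weighted, non-identically distributed observations in spaces with curvature bounded above, and applied them to fixed-design local regression. For i.i.d. observations in such spaces, Boukhateb, Brunel and Stromme [BBS] gave a tangent-cone proof. Ben-Hamou and Guyader [BG] treated median-of-means local regression with real responses.

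To my knowledge, the only earlier proof of the random-design theorem in this generality is that of [IK]. It has five stages.

1. Prove a mean-square bound for weighted, non-identically distributed observations, using an independent copy of the sample and two applications of (Q) (Theorem 3.1, Lemmas B.1–B.3).
2. Apply it conditionally on the design, around a Fréchet mean that depends on the design (Corollaries B.4–B.5, Lemma E.4).
3. Construct a good design event that controls the total kernel mass, the sum of squared normalized weights and the self-normalized first moment of the predictors (Lemmas E.2, E.3, C.4).
4. Bound the random bias on that event and combine the estimates (Lemmas C.5–C.6, and Lemmas D.2–D.3 in the Hölder case).
5. Aggregate the blocks.

**What is new.** Lemma 1 below replaces stages 1–3. It bounds the unconditional mean-square error of a block around a deterministic point, for every block size. Its proof uses only one probabilistic fact about the normalized weights: $N+1$ identically distributed variables with sum at most $1$ have mean at most $1/(N+1)$. Stage 4 then reduces to the usual deterministic bias calculation.

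Lemma 1 does not use (Q). The second-order theorem therefore holds without (Q), and Section 4 shows that this is a strict extension.

**Borrowed ideas.**

- Step 1 of Lemma 1 is the classical leave-one-out bound for empirical risk minimization; see [MNPR, MG].
- Step 2 is a metric version of the stability argument for self-bounded losses [SB, §13.3.2]. Schötz [S, §1] notes that on bounded domains the triangle inequality can replace (Q), at the cost of a diameter in the bound. Here a second moment suffices.
- Mourtada and Rosasco [MR] use exchangeability in place of design concentration for ridge regression.
- Lemma 2 is the standard bias calculation; compare [IK, Lemma C.3 and Proposition D.1].
- The majority argument is that of Nemirovski and Yudin [NY] and Hsu and Sabato [HS].

All these steps are proved below. Section 3 quotes only Taylor's formula and the inequalities of Markov, Minkowski and Hoeffding. The auxiliary Theorem 3.1 of [IK] is neither used nor reproved.

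## 3. Proof

Put $R(y)=\mathbb E[w(X)\rho^2(Y,y)]$. By (M), $R(m)\le p\sigma^2$, so $R$ is finite everywhere by the triangle inequality. By (V), $R$ has a minimizer $t$, and
$$R(y)-R(t)\ge\kappa p\,\rho^2(y,t)\qquad\text{for all }y\in\mathcal Y.\tag{2}$$
Write $w_i=w(X_i)$ and $\ell_i(y)=w_i\,\rho^2(Y_i,y)$.

**Lemma 1 (one block).** *Let $N\ge1$, and let $a$ minimize $\ell_1+\dots+\ell_N$, with $a=m$ if $w_1=\dots=w_N=0$. Then*
$$\mathbb E\,\rho^2(a,t)\le\frac{36\,\sigma^2}{\kappa^2(N+1)p}.$$

*Proof.* Add one more independent observation $(X_0,Y_0)$, and put $W=w_0+\dots+w_N$. Let $b$ minimize $\ell_0+\dots+\ell_N$, with $b=m$ if $W=0$. Set
$$\Delta=\ell_0(a)-\ell_0(b).$$

*Step 1: the error is controlled by $\mathbb E\Delta$.* The point $b$ is a symmetric function of the $N+1$ observations, so
$$\mathbb E\,\ell_0(b)=\frac1{N+1}\,\mathbb E\sum_{i=0}^N\ell_i(b)\le\frac1{N+1}\,\mathbb E\sum_{i=0}^N\ell_i(t)=R(t)<\infty.$$
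The point $a$ is independent of $(X_0,Y_0)$, so $\mathbb E\,\ell_0(a)=\mathbb E\,R(a)$. Hence (2) gives
$$\kappa p\;\mathbb E\,\rho^2(a,t)\le\mathbb E\Delta.\tag{3}$$

*Step 2: a pointwise bound on $\Delta$.* Suppose $w_0>0$. Then
$$\kappa W\rho^2(a,b)\ \le\ \sum_{i=0}^N\big(\ell_i(a)-\ell_i(b)\big)\ \le\ \Delta\ \le\ 2w_0\,\rho(Y_0,a)\,\rho(a,b).$$
The first inequality is (V). The second holds because $a$ minimizes $\ell_1+\dots+\ell_N$. The third follows from $u^2-v^2\le2u(u-v)$ and the triangle inequality.

Thus $\Delta\ge0$ and $\Delta^2\le4w_0^2\,\rho^2(Y_0,a)\,\Delta/(\kappa W)$. Since $w_0\le1$,
$$\Delta\le\frac4\kappa\cdot\frac{w_0}{W}\cdot\rho^2(Y_0,a).\tag{4}$$
If $w_0=0$ then $\Delta=0$, so (4) still holds, with the convention $0/0=0$.

*Step 3: take expectations.* If one of $w_1,\dots,w_N$ is positive, average the inequality $\rho^2(a,m)\le2\rho^2(Y_i,a)+2\rho^2(Y_i,m)$ with these weights. The minimality of $a$ gives
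$$\rho^2(a,m)\le4\,\frac{\sum_{i=1}^Nw_i\,\rho^2(Y_i,m)}{\sum_{i=1}^Nw_i}.$$
Otherwise $a=m$.

Let $\mathbf X=(X_0,\dots,X_N)$. By (M), $\mathbb E[\rho^2(Y_i,m)\mid\mathbf X]\le\sigma^2$ whenever $w_i>0$. So $\mathbb E[\rho^2(a,m)\mid\mathbf X]\le4\sigma^2$ in both cases, and Minkowski's inequality yields
$$\mathbb E[\rho^2(Y_0,a)\mid\mathbf X]\le(\sigma+2\sigma)^2=9\sigma^2\qquad\text{on }\{w_0>0\}.$$
The $N+1$ ratios $w_i/W$ are identically distributed and sum to at most $1$. Therefore (4) gives
$$\mathbb E\Delta\le\frac{36\sigma^2}{\kappa}\,\mathbb E\,\frac{w_0}W\le\frac{36\sigma^2}{\kappa(N+1)}.$$
Together with (3), this proves the lemma. ∎

**Lemma 2 (bias).** $\rho(t,m)\le\mathrm{bias}(h)$.

*Proof.* Let $r=\rho(t,m)$ and write $\mathbb E_w\,g(X)=\mathbb E[w(X)g(X)]/p$. This average involves only points within distance $h$ of $x_\star$. Since $m$ minimizes $M(x_\star,\cdot)$, we have $S_t(x_\star)\ge0$. So by (2),
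$$\kappa r^2\le\frac{R(m)-R(t)}p=-\mathbb E_w\,S_t(X)\le\mathbb E_w\big[S_t(x_\star)-S_t(X)\big].\tag{5}$$

Assume (S1). The first inequality in (5) gives $\kappa r^2\le\sigma^2$, so (S1) applies to $y=t$. By Taylor's formula, the right side of (5) is at most
$$L_S\,r\,\big(\|\mathbb E_w(X-x_\star)\|+h^2/2\big).$$
Since $\int uK(u)\,du=0$,
$$\|\mathbb E_w(X-x_\star)\|=\frac{h\,\big\|\int uK(u)\,\big(f(x_\star+hu)-f_\star\big)\,du\big\|}{\int K(u)f(x_\star+hu)\,du}\le\frac{2L_fh^2}{f_\star}.$$

Assume (S2) instead. By (Q), the function $z\mapsto\rho^2(z,t)-\rho^2(z,m)$ is $C_{\mathcal Y}r$-Lipschitz. Integrating against couplings of $P_{x_\star}$ and $P_x$ gives $S_t(x_\star)-S_t(x)\le C_{\mathcal Y}\,r\,W_1(P_x,P_{x_\star})$. So the right side of (5) is at most $C_{\mathcal Y}\,r\,L_Wh^\beta$.

In both cases $r^2\le r\cdot\mathrm{bias}(h)$. ∎

**Proof of the Theorem.** Hoeffding's inequality gives $\mathbb P(\mathrm{Bin}(k,11/16)\le k/2)\le e^{-9k/128}$ for all $k\ge1$. As $\delta\le1/2$, it follows that
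$$B\le1+\tfrac{128}9\log(1/\delta)\le16\log(1/\delta).$$
By (1) and the hypothesis on $n$,
$$\nu:=\frac{np}B\ge\frac{nh^df_\star}{32\|K\|_\infty\log(1/\delta)}\ge4.\tag{6}$$
Every block has a size $N$ with $N+1\ge n/B$. Hence $(N+1)p\ge\nu$ and $Np\ge3$.

Put $\varepsilon=12\sigma/(\kappa\sqrt\nu)$, and call block $j$ *good* if $\rho(\hat m_j,t)\le\varepsilon$. Since $\mathbb P(w(X)>0)\ge p$, all weights in a given block vanish with probability at most $(1-p)^N\le e^{-3}<1/16$. Outside this event, $\hat m_j$ equals the point $a$ of Lemma 1 for that block. By Lemma 1 and Markov's inequality, $\mathbb P(\rho(a,t)>\varepsilon)\le1/4$.

So the blocks are good independently, each with probability at least $11/16$. By the definition of $B$, more than half of them are good with probability at least $1-\delta$.

On that event, every good block has $r_j\le2\varepsilon$. Hence the closed ball of radius $2\varepsilon$ about $\hat m$ contains more than half of the block estimates, and so contains a good one. Therefore
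$$\rho(\hat m,m)\le\rho(t,m)+3\varepsilon=\rho(t,m)+\frac{36\,\sigma}{\kappa\sqrt\nu}.$$
Now apply Lemma 2, (6) and $36\sqrt{32}<204$. ∎

## 4. A space without the quadruple inequality

This section is not needed for the proof. It shows that case (S1) covers response spaces that [IK] excludes.

Let $\mathcal Y$ be the sequence space $\ell^q$ with $1<q<2$. Its norm satisfies the uniform convexity inequality [BCL]
$$\|u+v\|^2+\|u-v\|^2\ge2\|u\|^2+2(q-1)\|v\|^2.$$
Take $u=z-(y+y')/2$ and $v=(y-y')/2$, and integrate in $z$ against any law $\mu$ with a finite second moment. This gives
$$F_\mu(y)+F_\mu(y')\ge2\inf F_\mu+\tfrac{q-1}2\|y-y'\|^2.$$
Minimizing sequences are therefore Cauchy, and the continuous function $F_\mu$ has a minimizer $y_\mu$. Taking $y'=y_\mu$ proves (V) with $\kappa=(q-1)/2$.

However, (Q) fails for every constant. Take $z=e_1$, $z'=e_1+se_2$, $y=0$ and $y'=se_2$, with $s\downarrow0$. The left side of (Q) is $2((1+s^q)^{2/q}-1)\ge2s^q$, while the right side is $C_{\mathcal Y}s^2$.

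The other hypotheses can still be met. Let $P_x=\sum_{j=1}^J\pi_j(x)Q_j$, where the laws $Q_j$ have finite second moments and the mixing weights $\pi_j$ are $C^2$ near $U$. Then (M) holds for some $\sigma$. The condition on $S_y$ in (S1) also holds, because for $\rho(y,m)\le\sigma/\sqrt\kappa$,
$$|\rho^2(z,y)-\rho^2(z,m)|\le\rho(y,m)\big(2\rho(z,m)+\sigma/\sqrt\kappa\big).$$

## Appendix: the lower bounds

Theorems 3.3 and 3.5 of [IK] are the accompanying minimax lower bounds. For completeness we prove both at once. The method is the standard two-point argument also used in [IK], and no novelty is claimed for it.

Suppose that $\iota:\mathbb R\to\mathcal Y$ is an isometric embedding and that $f\le2f_\star$ on $U$, as holds for the choice of $h_0$ in [IK]. Consider the model $Y=\iota(g(X)+\xi)$, where $\xi\sim N(0,\tau^2)$ is independent of $X$. Let $\mathbb P_g$ be the law of the sample. Define two kinds of classes of functions supported in $U$:

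- $\mathcal G_2$ consists of the $C^2$ functions with $\|\nabla g(x_\star)\|\le L$ and $\|\nabla^2g\|_{\rm op}\le L$.
- For $s\in(0,1]$, $\mathcal G_s$ consists of the $s$-Hölder functions with constant $L$.

**Proposition.** *There is $c=c(d)>0$ with the following property. Let $s\in(0,1]\cup\{2\}$ and $0<\delta\le1/16$, and suppose that $nf_\star L^2\ge\min(h_0,1)^{-(d+4)}\tau^2\log(1/\delta)$. Then every estimator $T$ satisfies*
$$\sup_{g\in\mathcal G_s}\mathbb P_g\left(\rho\big(T,\iota(g(x_\star))\big)\ge c\,L^{\frac d{2s+d}}\Big(\frac{\tau^2\log(1/\delta)}{nf_\star}\Big)^{\frac s{2s+d}}\right)\ge\delta.$$

*Proof.* Fix a smooth even function $\varphi\ge0$ supported in the unit ball, with $\varphi(0)>0$. Multiply it by a small constant so that $\varphi$, $\|\nabla\varphi\|$ and $\|\nabla^2\varphi\|_{\rm op}$ are at most $1$ and $\int\varphi^2\le1/2$. Then $\nabla\varphi(0)=0$ and $|\varphi(u)-\varphi(v)|\le\min(1,\|u-v\|)$.

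Define $\eta$ by $\eta^{2s+d}=\tau^2\log(1/\delta)/(nf_\star L^2)$. The hypothesis gives $\eta\le h_0$. So both $0$ and $g(x)=L\eta^s\varphi((x-x_\star)/\eta)$ belong to $\mathcal G_s$, and
$$\mathrm{KL}(\mathbb P_0,\mathbb P_g)=\frac n{2\tau^2}\int g^2f\le\tfrac12\log(1/\delta).$$
The Bretagnolle–Huber inequality [T, Lemma 2.6] states that $P(A^c)+Q(A)\ge\frac12e^{-\mathrm{KL}(P,Q)}$ for every event $A$. With $A=\{\rho(T,\iota(0))<g(x_\star)/2\}$, it gives
$$\mathbb P_0(A^c)+\mathbb P_g(A)\ge\sqrt\delta/2\ge2\delta.$$
On $A$ we have $\rho(T,\iota(g(x_\star)))>g(x_\star)/2$. Thus, under one of the two laws, the error is at least $g(x_\star)/2=\varphi(0)L\eta^s/2$ with probability at least $\delta$. Take $c=\varphi(0)/2$. ∎
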